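# Characteristic numbers of string Fano manifolds

Claude

*Autonomous unpublished manuscript*

**1.** The subject of this note is the space of linear relations among the Chern numbers, or the Pontryagin numbers, of string Fano manifolds. By Yau's theorem [Y], these are the compact string manifolds which carry a Kähler metric of positive Ricci curvature.

In 1991 G. Höhn asked which rational cobordism obstructions to such a metric exist besides those coming from the classical vanishing theorems, cf. [H], p. 57. His question concerned manifolds with divisible first Chern class. For spin bordism it has recently been answered by G. Höhn and P. Höhn [HH]: products of Fano intersections of quadrics span the kernel of the $\hat A$-genus.

For string manifolds the expected obstruction is the Witten genus. Its vanishing in positive Ricci curvature was conjectured by Höhn and Stolz, cf. [S]. Dessai [D2] proposed to test this on Fano manifolds; see [W1], [W2] for results in that direction. We are concerned with the converse question: how much of string bordism do the Fano manifolds span? The analogous question for manifolds with an $S^3$-action was settled in [D1].

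The method of [HH] varies the number of quadrics in a fixed dimension. It does not apply here, since the condition $p_1=0$ determines that number. It is easy to find one indecomposable string Fano manifold in each large dimension, but the products of these span a proportion of the bordism group which tends to zero.

We prove that the proportion spanned by all string Fano manifolds tends to one, with a power saving, cf. Theorem 3. It follows that every obstruction disappears after multiplication by a power of one fixed nonzero class, cf. Corollary 6.1. In nos. 7, 8 we show that, in large dimensions, no polynomial in a fixed finite set of Pontryagin classes gives a new relation.

This answers the question asymptotically, but not exactly. We do not decide whether the Witten genus is the only obstruction, and we prove no new case of its vanishing. In no. 9 we show that the manifolds used here do not suffice to span its kernel.

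All vector spaces are over $\mathbb Q$.

**2.** Let $X$ be a compact complex manifold of complex dimension $n$, with Chern roots $x_i$. Set $s_k=\sum x_i^k=k!\,ch_k(T_X)$. For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$ set
$$
s_\lambda[X]=\int_X s_{\lambda_1}\cdots s_{\lambda_r}.
$$
We call $X$ *string* if $w_2(X)=0$ and $\frac12p_1(X)=0$. In that case $s_2=p_1=0$.

We treat two cases at once. Let
$$
S=\{1,3,4,5,6,\dots\}\quad\text{(Chern case)},\qquad S=\{4,6,8,\dots\}\quad\text{(Pontryagin case)}.
$$
In the Pontryagin case $n$ is assumed even. Let $P_n$ be the set of partitions of $n$ with parts in $S$.

In the Chern case the $s_\lambda$, $\lambda\in P_n$, form a basis of the Chern numbers modulo the multiples of $ch_2$. In the Pontryagin case they form a basis of the space dual to $\Omega^{String}_{2n}\otimes\mathbb Q$. By the Hardy–Ramanujan formula,
$$
\log|P_n|\sim C\sqrt n \tag{2.1}
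$$
where $C>0$ depends on the case.

A *relation* in dimension $n$ is a linear combination $\sum_{\lambda\in P_n}\alpha_\lambda s_\lambda$ which vanishes on every string Fano $n$-fold. We denote the space of relations by $\mathrm{Rel}_n$.

**3. Theorem.** *There exist positive constants $K,\epsilon,\delta$ such that the following holds, in the Chern case and in the Pontryagin case.*

*(a) Every nonzero relation in dimension $n\ge1$ contains, with a nonzero coefficient, some $s_\lambda$ for which the parts of $\lambda$ smaller than $K$ add up to more than $\epsilon n$.*

*(b) For all sufficiently large $n$,*
$$
\dim \mathrm{Rel}_n\le |P_n|^{1-\delta}. \tag{3.1}
$$

Thus, if $r_n$ is the rank of $\Omega^{String}_{2n}$, the string Fano manifolds generate a subgroup of rank at least $r_n-r_n^{1-\delta}$. For comparison, the vanishing of the Witten genus would give about $n/12$ relations.

The proof uses only products of complete intersections in projective spaces. It occupies nos. 4–6.

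**4.** Let $R=\mathbb Q[t_k;\ k\in S]$, graded by $\deg t_k=k$, and let $\hat R=\prod_n R_n$. For $U\in\hat R$ we denote by $U_{(n)}$ its component of degree $n$. To an $n$-fold $X$ we assign
$$
[X]=\int_X\exp\Big(\sum_{k\in S}t_ks_k\Big)=\sum_{\lambda\in P_n}\frac{s_\lambda[X]}{\prod_k m_k(\lambda)!}\;t_\lambda\ \in R_n. \tag{4.1}
$$
Here $t_\lambda=\prod t_{\lambda_i}$, and $m_k(\lambda)$ is the multiplicity of $k$ in $\lambda$. We have $[X\times Y]=[X][Y]$. By (4.1) we may regard $s_\lambda$ as a linear form on $R_n$, namely a nonzero multiple of the coefficient of $t_\lambda$.

By a *multidegree* we mean a finite multiset $D$ of positive integers. Set
$$
w(D)=\sum_{d\in D}(d^2-1),\qquad \sigma_k(D)=\sum_{d\in D}(d^2-d^k).
$$
We call $w(D)$ the *weight* of $D$. Both functions are additive under unions of multisets. The entries $2$ and $3$ have weights $3$ and $8$, so every integer $\ge14$ is the weight of some multidegree.

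Suppose that $w(D)>0$. Let $X_D$ be a smooth complete intersection of multidegree $D$ in $\mathbb P^N$, where $N+1=\sum_{d\in D}d^2$. Its dimension is $w(D)-1$. Its tangent bundle is stably the restriction of the virtual bundle
$$
\mathcal O(1)^{\oplus(N+1)}-\bigoplus_{d\in D}\mathcal O(d).
$$
If $h$ is the hyperplane class, this bundle has $s_k=\sigma_k(D)h^k$. In particular $c_1=\sum d(d-1)h$ is a positive even multiple of $h$, and $p_1=0$. Since $H^4(\mathbb P^N;\mathbb Z)$ has no torsion, $\frac12p_1=0$ as well. Hence $X_D$ is a string Fano manifold. These are the manifolds of Landweber and Stong, who proved that their Witten genus is zero, cf. [HBJ].

Set
$$
e_D=\exp\Big(\sum_{k\in S}\sigma_k(D)t_k\Big)\in\hat R.
$$
Then $e_{D\cup D'}=e_De_{D'}$, and
$$
[X_D]=\Big(\prod_{d\in D}d\Big)\,(e_D)_{(n)},\qquad n=w(D)-1. \tag{4.2}
$$

Let $F=\bigoplus F_n\subset R$ be the subalgebra generated by the classes $[X_D]$. A product of string Fano manifolds is again string and Fano. Therefore every relation in dimension $n$ annihilates $F_n$.

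We order the monomials of $R$ lexicographically, comparing first the exponents of the variables of largest index. Let us call a monomial *attained* if it is the largest monomial of some nonzero homogeneous element of $F$. We shall use three facts.

(i) A product of attained monomials is attained, since the order is compatible with multiplication.

(ii) The number of attained monomials of degree $n$ equals $\dim F_n$, by Gaussian elimination.

(iii) The variable $t_k$ is attained for every $k\in S$ with $k\ge13$. Indeed, choose $D$ of weight $k+1$. The coefficient of $t_k$ in $e_D$ is $\sigma_k(D)<0$, and $t_k$ is the largest monomial of degree $k$.

It remains to deal with the variables of index at most $12$. We shall attach them to the variables of large index, in a quantity proportional to that index.

**5.** We need pairs of multidegrees of equal weight whose first invariants $\sigma_k$ agree. They come from the finite difference construction familiar from the Prouhet–Tarry–Escott problem.

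**5.1. Lemma.** *For every $a\in S$ there are multidegrees $D_a^+,D_a^-$ of the same weight $w_a\ge a$ such that the numbers*
$$
\gamma_{a,k}=\sigma_k(D_a^+)-\sigma_k(D_a^-)\qquad(k\in S)
$$
*vanish for $k<a$, while $\gamma_{a,a}\neq0$.*

*If $a\ge3$, then $\gamma_{a,k}>0$ for all $k\ge a$. Moreover, for every positive integer $c$, the dilated multidegrees $cD_a^+$ and $cD_a^-$ then have equal weights, and their invariants $\sigma_k$ differ by $c^k\gamma_{a,k}$.*

**Proof.** For $a=1$ take eight entries $2$ and three entries $3$ respectively. Both weights are $24$, and $\gamma_{1,1}=16-18$.

Let $a\ge3$. For $0\le j\le a$, put the entry $j+1$, with multiplicity $\binom aj$, into $D_a^-$ if $a-j$ is even, and into $D_a^+$ if $a-j$ is odd. For every polynomial $g$ we have
$$
\sum_{d\in D_a^-}g(d)-\sum_{d\in D_a^+}g(d)=(\Delta^ag)(1),
$$
where $\Delta g(x)=g(x+1)-g(x)$. The operator $\Delta^a$ kills quadratic polynomials. Hence $cD_a^+$ and $cD_a^-$ have equal weights, and
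$$
\sigma_k(cD_a^+)-\sigma_k(cD_a^-)=c^k\,(\Delta^ax^k)(1).
$$
The number $(\Delta^ax^k)(1)$ is the value of the $a$-th derivative of $x^k$ at some point of $[1,a+1]$. It is therefore zero for $k<a$ and positive for $k\ge a$. Finally, $w_a\ge a$ since $D_a^-$ contains the entry $a+1$. $\square$

Set
$$
U_a=e_{D_a^+}-e_{D_a^-}=e_{D_a^-}\cdot\Big(\exp\Big(\sum_{k\in S,\ k\ge a}\gamma_{a,k}t_k\Big)-1\Big). \tag{5.1}
$$
This series has no terms of degree less than $a$, and its component of degree $a$ is $\gamma_{a,a}t_a$. For every $k\in S$, the coefficient of the monomial $t_k$ in it is $\gamma_{a,k}$.

Let $w$ be the largest of the numbers $w_a$ with $a\in S$, $a\le14$. Note that $14\in S$ in both cases, so $w\ge14$.

**5.2. Proposition.** *Let $a_1,\dots,a_m\in S$ be at most $12$, and let $k\in S$ satisfy $k\ge(m+2)w$. Then the monomial $t_kt_{a_1}\cdots t_{a_m}$ is attained.*

**Proof.** Set $n=k+\sum a_i$. We have
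$$
n+1-w_{14}-\sum_i w_{a_i}\ge w\ge14,
$$
so the left hand side is the weight of some multidegree $D'$. Consider the series
$$
U=U_{14}\,U_{a_1}\cdots U_{a_m}\,e_{D'}.
$$
Expanding the product, we write $U$ as a signed sum of series $e_D$, all with $w(D)=n+1$. By (4.2), $U_{(n)}\in F_n$.

Each term of $U_{(n)}$ is a multiple of a product $\mu_0\mu_1\cdots\mu_m\mu'$ of monomials, one taken from each factor. Here $\deg\mu_0\ge14$, $\deg\mu_i\ge a_i$ for $1\le i\le m$, and the degrees add up to $n$. It follows that
$$
\deg\mu_0\le k,\qquad \deg\mu_i\le k-14+a_i<k,\qquad \deg\mu'\le k-14.
$$
So no variable of index greater than $k$ occurs, and $t_k$ can occur only when $\mu_0=t_k$. In that case $\mu'=1$ and $\deg\mu_i=a_i$, whence $\mu_i=t_{a_i}$. Therefore
$$
U_{(n)}=\gamma_{14,k}\prod_i\gamma_{a_i,a_i}\cdot t_kt_{a_1}\cdots t_{a_m}+(\text{a polynomial in the } t_l,\ l<k).
$$
The displayed coefficient is nonzero by Lemma 5.1. $\square$

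**6.** We can now prove Theorem 3. Set $K=6w$ and $\epsilon=1/(2w+1)$. For $\lambda\in P_n$, let $m(\lambda)$ be the number of parts which are at most $12$, and let $L(\lambda)$ be the sum of the parts which are at least $K$.

We claim that $t_\lambda$ is attained whenever
$$
m(\lambda)\le \frac{L(\lambda)}{2w}. \tag{6.1}
$$
Indeed, for $k\ge K$ we have $\lfloor k/w\rfloor-2\ge k/(2w)$. So, under (6.1), we can distribute the parts $\le12$ among the parts $\ge K$ in such a way that a part $k$ receives at most $\lfloor k/w\rfloor-2$ of them. Each of the resulting groups gives an attained monomial, by Proposition 5.2. The remaining parts lie between $13$ and $K-1$, and give attained variables by (iii). The claim follows from (i).

If $t_\lambda$ is not attained, then $n-L(\lambda)\ge m(\lambda)>L(\lambda)/(2w)$, and hence
$$
n-L(\lambda)>\epsilon n. \tag{6.2}
$$

Let $\phi=\sum\alpha_\lambda s_\lambda$ be a nonzero relation, and let $t_\lambda$ be the smallest monomial with $\alpha_\lambda\ne0$. If $t_\lambda$ were the largest monomial of some $Z\in F_n$, then only this monomial would contribute to $\phi(Z)$, and we would get $\phi(Z)\ne0$. So $t_\lambda$ is not attained, and (6.2) proves (a).

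A partition is determined by the multiplicities of its parts smaller than $K$, together with the partition formed by its other parts. By (ii) and (6.2),
$$
\dim\mathrm{Rel}_n\le\dim R_n/F_n\le(n+1)^K\max_{l\le(1-\epsilon)n}|P_l|. \tag{6.3}
$$
By (2.1), the logarithm of the right hand side is at most $(\sqrt{1-\epsilon}+o(1))\log|P_n|$. This proves (b), with any positive $\delta<1-\sqrt{1-\epsilon}$. $\square$

**6.1. Corollary.** *There is a nonzero homogeneous class $Z\in\Omega^{String}_*\otimes\mathbb Q$, itself a linear combination of string Fano manifolds, with the following property. For every closed string manifold $M$ of real dimension $2n$, the class $Z^n\cdot[M]$ is a linear combination of string Fano manifolds.*

**Proof.** We work in the Pontryagin case, where (4.1) identifies $\Omega^{String}_*\otimes\mathbb Q$ with $R$. Let $a\in S$, $a\le12$. By (2.1) and (6.3), for large even $l$ we have
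$$
\dim F_{l-a}>\dim R_l/F_l.
$$
So multiplication by $t_a$, as a map $F_{l-a}\to R_l/F_l$, has a nonzero kernel. Choose $Z_a\neq0$ in this kernel, and set $Z=\prod_aZ_a$. Then $Z\in F$, and $Zt_a\in F$ for all $a\le 12$.

By (iii) and induction on the degree, these $t_a$ generate $R$ as an algebra over $F$. An element of $R_n$ is thus a polynomial in them of degree at most $n$, with coefficients in $F$. Hence $Z^nR_n\subset F$. $\square$

**7.** Theorem 3 (a) says that a relation has to involve classes of small degree many times. In the Pontryagin case it also has to involve a product of at least two classes of large degree. For this statement no products of manifolds are needed.

**7.1. Theorem.** *Consider the Pontryagin case, and fix $J$. For all sufficiently large even $n$, the numbers $s_\lambda$, where $\lambda\in P_n$ has at most one part greater than $J$, are linearly independent on the set of $n$-folds $X_D$.*

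*In particular, for fixed $j$ and large $n$, no nonzero polynomial in $p_2,\dots,p_j$ of degree $2n$ vanishes on all string Fano $n$-folds.*

We may assume that $J$ is even and $J\ge4$. Write $\sigma(D)=(\sigma_4(D),\sigma_6(D),\dots,\sigma_J(D))$.

**7.2. Lemma.** *Let $v$ be sufficiently large. Let $g(y_4,y_6,\dots,y_J)$ be a polynomial of degree at most $v$ in each variable. If $g(\sigma(D))=0$ for all $D$ of weight $v$, then $g=0$.*

**Proof.** Let $u$ be the least integer with $2^u>v$. Set $c_1=2$ and $c_{i+1}=\lceil1.3\,c_i\rceil$. Then $c_i=O(1.3^i)$, so that
$$
\sum_{i\le u}c_i^2=O(1.69^u)=o(v).
$$
Also $c_{i+1}^a\ge2c_i^a$ for $a\ge4$. Hence the $2^u$ subset sums of $c_1^a,\dots,c_u^a$ are distinct.

For a collection of signs $\eta=(\eta_{a,i})$, where $a=4,6,\dots,J$ and $1\le i\le u$, form the union of the multidegrees $c_iD_a^{\eta_{a,i}}$. By Lemma 5.1 its weight does not depend on $\eta$, and this weight is $o(v)$. Adding one fixed multidegree, we obtain multidegrees $D(\eta)$ of weight exactly $v$.

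By Lemma 5.1 again, $\sigma_k(D(\eta))$ depends only on the signs $\eta_{a,i}$ with $a\le k$. When the signs with $a<k$ are fixed, it takes $2^u>v$ different values.

Fix the signs with $a<J$. We get a polynomial in $y_J$ with more than $v$ roots, which is therefore zero. So the coefficients of $g$, as a polynomial in $y_J$, vanish at all the points $(\sigma_4(D(\eta)),\dots,\sigma_{J-2}(D(\eta)))$. Repeating the argument with $y_{J-2},\dots,y_4$, we get $g=0$. $\square$

**8.** Let us prove Theorem 7.1. A linear combination of the numbers in question has the form
$$
\phi=g_0(s_4,\dots,s_J)+\sum_{k\in S,\ J<k\le n}s_k\,g_k(s_4,\dots,s_J),
$$
where $g_k$ is weighted homogeneous of degree $n-k$. Suppose that $\phi$ vanishes on all $X_D$ of dimension $n$. This means that
$$
g_0(\sigma(D))+\sum_{k>J}\sigma_k(D)\,g_k(\sigma(D))=0\qquad\text{whenever } w(D)=n+1. \tag{8.1}
$$

Set $b=J+2$ and $v=n+1-w_b$. For $D$ of weight $v$, apply (8.1) to $D\cup D_b^+$ and to $D\cup D_b^-$, and subtract. Since $\sigma(D_b^+)=\sigma(D_b^-)$, we obtain
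$$
\sum_{k>J}\gamma_{b,k}\;g_k\big(\sigma(D)+\sigma(D_b^+)\big)=0.
$$
The degree in each variable is at most $n/4$, which is less than $v$ for large $n$. By Lemma 7.2, the polynomial $\sum_{k>J}\gamma_{b,k}g_k$ is zero. The $g_k$ have different weighted degrees, and all the $\gamma_{b,k}$ are positive. So $g_k=0$ for every $k>J$.

Now (8.1) and Lemma 7.2, with $v=n+1$, give $g_0=0$. This proves the first assertion. The second one follows from Newton's formulas: modulo $p_1$, the classes $p_2,\dots,p_j$ and $s_4,\dots,s_{2j}$ are two systems of generators of the same polynomial ring. $\square$

**9. An extra relation.** We remain in the Pontryagin case. By the theorem of Landweber and Stong, $F_n$ lies in the kernel of the Witten genus for $n>0$.

**9.1. Proposition.** *For every even $n\ge36$ this inclusion is strict.*

**Proof.** Consider the Pontryagin number
$$
\nu(X)=\int_X\hat A(T_X)\sum_i(\cosh 2x_i-1).
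$$
It satisfies
$$
\nu(X\times Y)=\nu(X)\hat A(Y)+\hat A(X)\nu(Y). \tag{9.1}
$$

For $X=X_D$ write $c_1=2uh$, so that $u=\sum d(d-1)/2$. Set
$$
\chi_j=\int_X\hat A(T_X)\cosh jh=\tfrac12\big(\chi(\mathcal O_X(j-u))+\chi(\mathcal O_X(-j-u))\big).
$$
By the Kodaira vanishing theorem, $\chi_j=0$ for $|j|<u$. In particular $\hat A(X_D)=\chi_0=0$. So, by (9.1), $\nu$ vanishes on every product of two or more manifolds $X_D$. For a single factor we have
$$
\nu(X_D)=\sum_{d\in D}(d^2\chi_2-\chi_{2d}). \tag{9.2}
$$
If $X_D$ has dimension $n$, then $u\ge(n+1)/3$, and every $d\in D$ is at most $\sqrt{n+2}$. For $n\ge36$ this gives $2d<u$, so (9.2) is zero. Thus $\nu$ vanishes on $F_n$.

On the other hand, let $Y=X_{(2,2,2)}\subset\mathbb P^{11}$. Here the dimension is $8$ and $u=3$. We have $\chi_2=0$ and, by Serre duality, $\chi_4=\chi(\mathcal O_Y(1))=12$. So $\nu(Y)=-36$.

The coefficient of $s_{n-8}$ in the $\hat A$-genus is a nonzero multiple of the Bernoulli number $B_{n-8}$. Hence there is a string manifold $M$ of real dimension $2n-16$ with $\hat A(M)\ne0$. The Witten genus of $Y\times M$ vanishes, because that of $Y$ does. But $\nu(Y\times M)=-36\,\hat A(M)\neq0$ by (9.1). $\square$

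We do not know whether $\nu$ vanishes on all string Fano manifolds of large dimension. If it does, it is an obstruction independent of the Witten genus.

## References

[D1] A. Dessai, The Witten genus and $S^3$-actions on manifolds, Preprint-Reihe des Fachbereichs Mathematik, Nr. 6, Universität Mainz, 1994.

[D2] A. Dessai, Some geometric properties of the Witten genus, *Contemp. Math.*, **504** (2009), 99–115.

[HBJ] F. Hirzebruch, T. Berger, R. Jung, *Manifolds and modular forms*, Vieweg, 1992.

[H] G. Höhn, Komplexe elliptische Geschlechter und $S^1$-äquivariante Kobordismustheorie, Diplomarbeit, Bonn, 1991; math/0405232.

[HH] G. Höhn, P. Höhn, The kernel of the $\hat A$-genus in rational spin bordism is generated by Ricci-positive manifolds, arXiv:2606.19505.

[S] S. Stolz, A conjecture concerning positive Ricci curvature and the Witten genus, *Math. Ann.*, **304** (1996), 785–800.

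[W1] M. Wiemeler, On a conjecture of Stolz in the toric case, arXiv:2310.08456.

[W2] M. Wiemeler, Witten genera of complete intersections, arXiv:2410.21412.

[Y] S.-T. Yau, On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation. I, *Comm. Pure Appl. Math.*, **31** (1978), 339–411.
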